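\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sF}{\mathscr F}
\newcommand{\ma}{\mathfrak M_A}
\newcommand{\wX}{\widehat X}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A hull of topological dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact set in $\C^2$ is constructed whose polynomial hull is nontrivial and has topological dimension one. This strengthens Izzo's theorem that a nontrivial hull need not contain a topological disc, and it is optimal, for every nontrivial hull is shown to contain arcs. It is also shown that the largest possible dimension of a hull in $\C^N$ whose polynomial algebra has dense invertibles is exactly $N$, and that neither topological hypothesis can be removed from Izzo's theorem on maximal ideal spaces of algebras with dense invertibles. Three questions stated by Dales and Feinstein are answered as a result.
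\end{abstract}
\maketitle

\section{Introduction}

Gabriel Stolzenberg \cite{Stol} discovered that the polynomial hull $\wX$ of a compact set $X$ in $\C^N$ can be nontrivial, that is, strictly larger than $X$, without containing an analytic disc. Alexander Izzo \cite{Izzo} showed that a nontrivial hull need not contain even a topological disc. However, a space with no discs can have large dimension, and a nontrivial hull always has positive two-dimensional Hausdorff measure (see \cite{Stout}). One might therefore still expect every nontrivial hull to be at least two-dimensional in the topological sense. Our main theorem shows that this is not so. Throughout, \emph{dimension} means covering dimension, and $D$ is the open unit disc.

\begin{theorem}\label{main}
There is a compact set $X\subset \partial D\times\C$ whose polynomial hull projects onto $\overline D$ and has dimension one.
\end{theorem}

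Discs are thus excluded along with all other spaces of dimension greater than one. Arcs, on the other hand, cannot be excluded.

\begin{theorem}\label{arcs}
If $X\subset\C^N$ is compact, then every point of $\wX\setminus X$ is joined to $X$ by an arc in $\wX$.
\end{theorem}

Izzo obtained his example from a general result \cite[Theorem~1.2]{Izzo}: \emph{if a unital commutative Banach algebra $A$ has dense invertibles, then every compact, locally connected, simply coconnected subspace $E$ of its maximal ideal space $\ma$ has dimension at most one.} Here \emph{simply coconnected} means that $\check H^1(E,\Z)=0$. Garth Dales and Joel Feinstein \cite{DalesF} had constructed a set $X\subset\C^2$ with nontrivial hull such that $P(X)$, the uniform closure on $X$ of the polynomials, has dense invertibles. The obvious route to a one-dimensional hull would be to remove both topological hypotheses from Izzo's theorem and conclude that $\dim\ma\leq1$.

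Since $C(E)$ has dense invertibles exactly when $\dim E\leq 1$ (see \cite{DawsonF}), whether this can be done is one of the open questions that end \cite{DalesF}: if a uniform algebra $A$ has dense invertibles, must $C(\ma)$ have them? The answer is negative, and for hulls we find the exact bound.

\begin{theorem}\label{sharp}
Let $N\geq2$. If $X\subset\C^N$ is compact and $P(X)$ has dense invertibles, then $\dim\wX\leq N$. There is a compact subset $X$ of the unit sphere of $\C^N$ such that $P(X)$ has dense invertibles and $\dim(\wX\setminus X)=N$.
\end{theorem}

The converse question is also stated in \cite{DalesF}, and Theorem~\ref{main} settles it.

\begin{corollary}\label{converse}
For the set $X$ of Theorem~\ref{main}, the algebra $C(\wX)$ has dense invertibles, but $P(X)$ does not.
\end{corollary}

In particular, neither of the topological stable ranks of $A$ and $C(\ma)$ is in general at most the other. The next result shows that the hypotheses in Izzo's theorem cannot be dropped even one at a time.

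\begin{theorem}\label{neither}
For each $N\geq2$ there are uniform algebras $A$ and $A'$ with dense invertibles, whose maximal ideal spaces are metrizable and have dimension at least $N$, such that
\begin{enumerate}
\item[(i)] $\ma$ is locally connected;
\item[(ii)] $\mathfrak M_{A'}$ is simply coconnected, $\exp A'$ is dense in $A'$, and the Shilov boundary of $A'$ is a proper subset of $\mathfrak M_{A'}$.
\end{enumerate}
\end{theorem}

Part (ii) answers a third question from \cite{DalesF}, namely whether a uniform algebra with dense exponentials can have proper Shilov boundary. A nontrivial uniform algebra with dense exponentials was first found by Izzo \cite{IzzoD}. That algebra is Dirichlet on its maximal ideal space, so its Shilov boundary is not proper.

What can be removed from Izzo's theorem is the requirement that $E$ be embedded. This needs only a small change in his argument.

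\begin{theorem}\label{maps}
Suppose that $A$ is a unital commutative Banach algebra with dense invertibles and that $E$ is a locally connected, simply coconnected, compact Hausdorff space. Then every continuous map $E\to\ma$ factors through a compact Hausdorff space of dimension at most one. In particular, $\pi_k(\ma)=0$ for all $k\geq2$ and all base points.
\end{theorem}

We do not know whether a set $X$ with nontrivial hull can satisfy $\dim\wX=1$ while $P(X)$ has dense invertibles.

Like the hull without analytic discs of John Wermer \cite{Wermer}, the hull in Theorem~\ref{main} is the graph of an infinite sum of multivalued analytic functions. Wermer's summands have two branches, and a finite-sheeted branched covering of a square cannot be pushed into the boundary of the square while that boundary stays fixed. Our summands have branches indexed by a Cantor set, on which the monodromy acts paradoxically, and this removes the obstruction. The branches lie so close together that the graph is nevertheless polynomially convex.

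Several ideas used below come from earlier work. That paradoxical decompositions can kill a fundamental class is familiar from the work of Jonathan Block and Shmuel Weinberger \cite{BW}, and the substitutions in Lemma~\ref{action} are elements of Richard Thompson's group $V$. Lemma~\ref{hull} is related to the pluripolarity results of Dan Coman, Norman Levenberg, and Evgeny Poletsky \cite{CLP}, and its patching step follows Mihnea Col\c toiu \cite{Coltoiu}. The set in Theorem~\ref{sharp} comes from a version of the construction of Julien Duval and Levenberg \cite{DuvalL}, as adapted by Izzo \cite{IzzoG,IzzoS}; the new point there is the computation of the dimension. Theorem~\ref{neither} uses an extension device found in \cite{IzzoS} and, like \cite{IzzoD}, the successive adjunction of logarithms.

\section{The proofs}

Put $\Delta=\{z\in\C:|z|<2\}$. For $K\subset\Delta\times\C$ and $S\subset\Delta$, write $K_S=K\cap(S\times\C)$ and $K(z)=\{w:(z,w)\in K\}$. Define $K+L$ by $(K+L)(z)=K(z)+L(z)$. We will often use the fact that the hull of a decreasing intersection of compact sets is the intersection of their hulls.

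\begin{definition}
Let $\beta\geq0$. A bounded set $K\subset\Delta\times\C$ is \emph{$\beta$-thin} if for each $a\in\Delta$ there are $r>0$ and a nonempty norm-compact set $\sF\subset H^\infty(\{|\tau|<r\})$ such that
$$K(a+\tau^2)=\{f(\tau):f\in\sF\}\qquad(|\tau|<r),$$
and such that, for $t\geq1$, the set $\sF$ is a union of $O(t^\beta)$ sets of diameter at most $e^{-t}$.
\end{definition}

The fibers $K(z)$ of such a set are nonempty and compact, and they vary continuously with $z$. Each is a union of $O(t^\beta)$ sets of diameter at most $e^{-t}$, uniformly for $z\in\overline D$. If $K$ is $\alpha$-thin and $L$ is $\beta$-thin, then $K+L$ is $(\alpha+\beta)$-thin.

\begin{lemma}\label{hull}
If $K$ is $\beta$-thin and $\beta<1$, then the polynomial hull of $K_{\partial D}$ is $K_{\overline D}$.
\end{lemma}

\begin{proof}
For a polynomial $p$, the function $z\mapsto\max_{w\in K(z)}|p(z,w)|$ is continuous. By the definition of thinness, it satisfies the sub-mean value inequality on small circles about each point, so it is subharmonic. Hence $K_{\overline D}$ lies in the hull of $K_{\partial D}$. It remains to show that $K_{\overline D}$ is polynomially convex.

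After scaling $w$, we may assume that $K\subset\Delta\times U$, where $U=\{|w|<1/6\}$. On $\Delta\times U$ the function
$$d(z,w)=-\log\dist(w,K(z))$$
takes values in $[1,\infty]$. Fix $a\in\Delta$ and a corresponding family $\sF$. For each $k\geq0$, choose an $e^{-2^k}$-net $\sF_k\subset\sF$ with $n_k=O(2^{k\beta})$ elements, and set
$$u_k(z,w)=\frac1{2n_k}\sum_{f\in\sF_k}\log\bigl|(w-f(\tau))(w-f(-\tau))\bigr|,\qquad z=a+\tau^2,\quad w\in U.$$
Each product is even in $\tau$ and hence holomorphic in $(z,w)$. Thus $u_k$ is plurisubharmonic, and $-d\leq u_k\leq-1$. Where $d\geq2^k$, one of the factors has modulus at most $2e^{-2^k}$, so $u_k\leq-c\,2^{k(1-\beta)}$ with $c>0$ independent of $k$. Put $\eta=(1-\beta)/2$ and
$$u=(1-2^{-\eta})\sum_{k=0}^\infty2^{-k\eta}u_k.$$
Then $u$ is plurisubharmonic and equals $-\infty$ on $K$. Off $K$, the term with $2^k\leq d<2^{k+1}$ shows that $c'd^{\eta}\leq-u\leq d$ for some $c'>0$. The function $v=-\log\log(e-u)$ is an increasing convex function of $u$, so it is plurisubharmonic, and $v+\log\log(e+d)$ is bounded off $K$.

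Cover $\{|z|\leq3/2\}$ by finitely many discs $D_i'\Subset D_i$ such that $D_i\times U$ carries a function $v_i$ of this kind. Let $M>0$ be a common bound for the functions $|v_i+\log\log(e+d)|$. Choose smooth $\chi_i$, compactly supported in $D_i$ and equal to $1$ on $D_i'$, and choose $M'$ so large that each $M'|z|^2+3M\chi_i$ is subharmonic. On the bidisc $\{|z|<3/2\}\times U$ define
$$V(z,w)=M'|z|^2+\max_{i:\,z\in D_i}\bigl(v_i(z,w)+3M\chi_i(z)\bigr).$$
Near $\partial D_i$, the $i$th term is at most any term with $z\in D_j'$. Hence $V$ is plurisubharmonic, and it equals $-\infty$ exactly on $K$. In a bidisc the plurisubharmonic hull of a compact set is its polynomial hull \cite[Theorem~4.3.4]{Hormander}. Therefore the hull of $K_{\overline D}$ lies in $K$, and it also lies over $\overline D$.
\end{proof}

Let $\Gamma$ be the free product of three groups of order two, with generators $\sigma_1,\sigma_2,\sigma_3$. Write $|\gamma|$ for the length of the reduced word $\gamma\in\Gamma$. The next lemma supplies the monodromy.

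\begin{lemma}\label{action}
For every $\delta>0$ there is an action of $\Gamma$ by homeomorphisms of a Cantor set $\Sigma$ with the following properties.
\begin{enumerate}
\item[(i)] There are continuous functions $\nu_1,\nu_2,\nu_3:\Sigma\to\Z$ such that
$$\sum_{j=1}^3(\nu_j\circ\sigma_j-\nu_j)=1.$$
\item[(ii)] For each continuous $\phi:\Sigma\to\Z$, the number of distinct tuples $(\phi(\gamma c))_{|\gamma|\leq n}$, $c\in\Sigma$, is $O(e^{\delta n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_0,\rho_1,\rho_2$ be the involutions of $\{0,1\}^{\mathbb N}$ that interchange the initial words
$$0\leftrightarrow1,\qquad 0\leftrightarrow10,\qquad 0\leftrightarrow11,$$
respectively, and fix the sequences that begin with neither word. Take an even integer $l>(\log2)/\delta$ and put $\Sigma=\{0,1\}^{\mathbb N}\times\Z/3l\Z$. Define
$$\sigma_1(x,i)=(x,i+(-1)^i),\qquad\sigma_2(x,i)=(x,i-(-1)^i).$$
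Let $\sigma_3(x,kl)=(\rho_kx,kl)$ for $k=0,1,2$, and let $\sigma_3$ fix all other points.

The functions of the form $\sum_j(\nu_j\circ\sigma_j-\nu_j)$ make up a subgroup $J$ of $C(\Sigma,\Z)$. For a word $u$, let $[u]$ be the class modulo $J$ of the characteristic function of $\{x:x\text{ begins with }u\}\times\{i\}$. Using $\sigma_1$ and $\sigma_2$, we see that this class is independent of $i$. Using $\sigma_3$, we get $[0]=[1]=[10]=[11]$. Since also $[1]=[10]+[11]$, it follows that $[0]=[1]=0$. Thus the constant function $1$ belongs to $J$, which proves (i).

Apply a word of length at most $n$ to $(x,i)$, one letter at a time. The successive second coordinates do not depend on $x$, and at least $l$ letters are needed to pass from one of $0,l,2l$ to another. Since $\rho_k^2$ is the identity, the effect on $x$ is that of a product of at most $n/l+1$ of the $\rho_k$. For $m\geq1$, the first $m$ digits of $\rho_kx$ are determined by the first $m+1$ digits of $x$. Now $\phi(x,i)$ depends only on $i$ and the first $m$ digits of $x$, for some $m$. So the tuple in (ii) is determined by $i$ and at most $m+n/l+1$ initial digits of $x$. This proves (ii).
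\end{proof}

Let $a_1,a_2,a_3\in\Delta$ have distinct real parts, and let $s_j$ be the vertical segment running down from $a_j$ to $\partial\Delta$. Take copies $R_\gamma$, $\gamma\in\Gamma$, of $\Delta\setminus(s_1\cup s_2\cup s_3)$, and join $R_\gamma$ to $R_{\gamma\sigma_j}$ crosswise along $s_j$. This gives a Riemann surface $R$ and a branched covering $\pi:R\to\Delta$ with simple branch points over the $a_j$. The group $\Gamma$ acts by deck transformations, with $\gamma R_{\gamma'}=R_{\gamma\gamma'}$. The action is transitive on each fiber and free off the branch points. The sheets are arranged in a tree, and attaching a new sheet to a disc along a slit that runs to the boundary again yields a disc. Hence $R$ is simply connected. As $\pi$ is bounded, $R$ is biholomorphic to $D$.

\begin{lemma}\label{decay}
There are $\kappa>0$ and a zero-free holomorphic function $q$ on $R$ such that $|q|\leq\exp(-e^{\kappa|\gamma|})$ on $\overline{R_\gamma}$ for every $\gamma\in\Gamma$.
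\end{lemma}

\begin{proof}
Choose smooth functions $\chi_j:\C\to[0,1]$ equal to $1$ near $s_j$ and to $0$ near the other two slits. Put $\ell=0$ on the sheet $R_1$ indexed by the identity, and put $\ell=|\gamma|-\chi_j\circ\pi$ on $R_\gamma$ if the reduced word $\gamma$ ends in $\sigma_j$. For all $\gamma$ and $j$, we have $\ell=\min(|\gamma|,|\gamma\sigma_j|)$ near $s_j$ on both $R_\gamma$ and $R_{\gamma\sigma_j}$. So $\ell$ extends smoothly to $R$ and is constant near each branch point. Its first and second derivatives with respect to $z=\pi$ are bounded. The Laplacians with respect to $z$ of
$$g_-=e^{\kappa(\ell+1)}(1+|z|^2)\quad\text{and}\quad g_+=e^{\kappa(\ell+1)}(9-|z|^2)$$
are therefore $e^{\kappa(\ell+1)}(4+O(\kappa))$ and $e^{\kappa(\ell+1)}(-4+O(\kappa))$. For small $\kappa$, then, $g_-$ is subharmonic and $g_+$ is superharmonic on $R$. Since $g_-\leq g_+$, the function $g_-$ has a harmonic majorant, which is the real part of a holomorphic function $F$. As $g_-\geq e^{\kappa|\gamma|}$ on $R_\gamma$, we may take $q=e^{-F}$.
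\end{proof}

By a \emph{square} we mean a closed square in $\Delta$ with sides parallel to the axes. Call a set $K\subset\Delta\times\C$ \emph{inessential over} a square $Q$ if there is a continuous map $\psi:K_Q\to\partial Q$ such that $\psi(z,w)=z$ whenever $z\in\partial Q$. This property passes to subsets.

\begin{proposition}\label{step}
Let $K$ be $\alpha$-thin, let $Q$ be a square, and let $\beta,\ep>0$. Then there is a $\beta$-thin set $L\subset\Delta\times\{|w|<\ep\}$ such that $K+L$ is inessential over $Q$.
\end{proposition}

\begin{proof}
Divide $Q$ into three congruent rectangles $Q_1,Q_2,Q_3$, from left to right, and let $e_{j-1}$ and $e_j$ be the left and right sides of $Q_j$. Let $a_j$ be the center of $Q_j$, and form $R$, $\kappa$, and $q$ as above. Apply Lemma~\ref{action} with $\delta=\kappa\beta$. Fix a continuous $\phi:\Sigma\to\Z$ such that $\phi(c)$ determines the six integers $\nu_j(c)$, $\nu_j(\sigma_jc)$.

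\emph{Step 1: a family of thin sets.} For $b\in H^\infty(R)$ define
$$W_b(x,c)=\sum_{\gamma\in\Gamma}\phi(\gamma c)\,b(\gamma x)\,q(\gamma x),\qquad x\in R,\quad c\in\Sigma.$$
There are $3\cdot2^{k-1}$ elements of length $k\geq1$ in $\Gamma$, so the series converges locally uniformly. Thus $W_b$ is continuous, is holomorphic in $x$, and satisfies $W_b(\gamma x,\gamma c)=W_b(x,c)$. Moving $x$ into $\overline{R_1}$ shows that $|W_b|$ is at most a constant times $\|b\|_\infty$. Let $L_b$ be the set of all points $(\pi(x),W_b(x,c))$. By invariance,
$$L_b(\pi(x))=\{W_b(x,c):c\in\Sigma\}\qquad\text{for every }x\in R.$$

Given $x_0\in\overline{R_1}$, there is a holomorphic map $x(\tau)$, defined for small $\tau$, with $x(0)=x_0$ and $\pi(x(\tau))=\pi(x_0)+\tau^2$. Its values lie in the sets $\overline{R_\gamma}$ with $|\gamma|\leq1$. If $\phi(\gamma c)=\phi(\gamma c')$ for all $|\gamma|\leq n$, then
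$$|W_b(x(\tau),c)-W_b(x(\tau),c')|\leq C\sum_{k>n}2^k\exp(-e^{\kappa(k-1)})\leq C'\exp(-\tfrac12e^{\kappa n}).$$
Hence the family $\{W_b(x(\cdot),c):c\in\Sigma\}$ is a continuous image of $\Sigma$ in $H^\infty$. The last bound is at most $e^{-t}$ for some $n=\kappa^{-1}\log t+O(1)$. By Lemma~\ref{action}(ii), the family is then a union of $O(t^\beta)$ sets of diameter at most $e^{-t}$. So $L_b$ is $\beta$-thin.

\emph{Step 2: the choice of $b$.} Let $G_j$ be the closure in $R$ of $R_1\cap\pi^{-1}(\partial Q_j)$, and let $G=G_1\cup G_2\cup G_3$. We claim that there are functions $b$ of arbitrarily small norm such that, for $x\in G$ and $w,w'\in K(\pi(x))$,
\begin{equation}\label{separate}
w+W_b(x,c)=w'+W_b(x,c')\quad\Longrightarrow\quad\phi(c)=\phi(c').
\end{equation}

The set $T=\{(x,c,c')\in G\times\Sigma\times\Sigma:\phi(c)\neq\phi(c')\}$ is compact. Let $\zeta:R\to D$ be biholomorphic. For $x_0\in G$, the function $b=(\pi-\pi(x_0))/(\zeta-\zeta(x_0))$ belongs to $H^\infty(R)$. Since $x_0$ is not a branch point, $b(x_0)\neq0$ and $b(\gamma x_0)=0$ for $\gamma\neq1$. So $W_b(x_0,\cdot)$ is a nonzero multiple of $\phi$. By compactness there are $b_1,\dots,b_m\in H^\infty(R)$ such that
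$$v(x,c,c')=\bigl(W_{b_k}(x,c)-W_{b_k}(x,c')\bigr)_{k=1}^m$$
is bounded away from zero on $T$. Consider the set
$$S=\{(v(x,c,c'),\,w'-w):(x,c,c')\in T,\ w,w'\in K(\pi(x))\}\subset\C^m\times\C.$$
Near any of its points, $G$ is parametrized by $x(\tau)$ with $\tau$ in a finite union of segments. The coordinates of the corresponding points of $S$ are differences of values at $\tau$ of functions from the families attached to the thin sets $K,L_{b_1},\dots,L_{b_m}$. These functions are uniformly Lipschitz for small $\tau$. Consequently, for some $M$ and all small $\eta$, the set $S$ can be covered by $O(\eta^{-1}|\log\eta|^M)$ balls of radius $\eta$ with centers in $S$.

Let $\lambda$ lie in the unit ball of $\C^m$, and write $\lambda\cdot v=\sum\lambda_kv_k$. If \eqref{separate} fails for $b=\sum\lambda_kb_k$, then $\lambda\cdot v=s$ for some $(v,s)\in S$. Hence $|\lambda\cdot v^0-s^0|\leq2\eta$ for one of the centers $(v^0,s^0)$. Because $|v^0|$ is bounded below, each such inequality confines $\lambda$ to a set of measure $O(\eta^2)$. Letting $\eta\to0$, we see that \eqref{separate} holds for almost every $\lambda$. This proves the claim. Fix $b$ satisfying \eqref{separate} with $|W_b|<\ep$, and put $L=L_b$ and $K'=K+L$.

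\emph{Step 3: $K'$ is inessential over $Q$.} The set $G_j$ is an arc. Its end points $x_j^+$ and $x_j^-$ lie over the midpoint of the bottom side of $Q_j$, on the right and left banks of $s_j$ respectively. Since $x_j^-=\sigma_jx_j^+$,
\begin{equation}\label{ends}
W_b(x_j^-,c)=W_b(x_j^+,\sigma_jc).
\end{equation}
Put $\mu_j=\sum_{i\leq j}(\nu_i\circ\sigma_i-\nu_i)$, so that $\mu_0=0$ and $\mu_3=1$. Let $y$ be the height function on $Q$, normalized to run from $0$ to $1$. Going counterclockwise around $Q_j$, define $h_j:G_j\times\Sigma\to\R$ by
$$h_j(x,c)=\begin{cases}
\nu_j(c)&\text{over the right half of the bottom side},\\
\nu_j(c)+\mu_j(c)\,y&\text{over }e_j,\\
\nu_j(c)+\mu_j(c)&\text{over the top side},\\
\nu_j(\sigma_jc)+\mu_{j-1}(c)\,y&\text{over }e_{j-1},\\
\nu_j(\sigma_jc)&\text{over the left half of the bottom side}.
\end{cases}$$
This function is continuous because $\nu_j+\mu_j=\nu_j\circ\sigma_j+\mu_{j-1}$. It depends on $c$ only through $\phi(c)$, and $h_j(x_j^-,c)=h_j(x_j^+,\sigma_jc)$.

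The compact space of triples $(x,c,w)$ with $x\in G_j$, $c\in\Sigma$, and $w\in K(\pi(x))$ is mapped onto $K'_{\partial Q_j}$ by
$$(x,c,w)\mapsto(\pi(x),\,w+W_b(x,c)).$$
The function $h_j$ is constant on the fibers of this map. Indeed, by \eqref{ends}, replacing $(x_j^-,c,w)$ with $(x_j^+,\sigma_jc,w)$ changes neither the image nor the value of $h_j$. After this replacement, two triples with the same image have the same $x$, and \eqref{separate} applies. Thus $h_j$ descends to a continuous real function on $K'_{\partial Q_j}$. Extend it to $K'_{Q_j}$ by Tietze's theorem.

For $j=1,2$, the functions $h_j$ and $h_{j+1}$ differ by integers over $e_j$. So the functions $e^{2\pi ih_j}$ fit together to give a continuous map $g:K'_Q\to\partial D$. Over $\partial Q$ we have $g(z,w)=\theta(z)$, where $\theta=e^{2\pi iy}$ on $e_3$ and $\theta=1$ on the other three sides. As $\theta$ has degree one, there is a continuous real function $\xi$ on $Q$ such that $\theta_1=\theta e^{i\xi}$ is a homeomorphism of $\partial Q$ onto $\partial D$. The map $\psi(z,w)=\theta_1^{-1}\bigl(g(z,w)e^{i\xi(z)}\bigr)$ is the one required.
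\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Enumerate the squares with rational vertices as $Q^1,Q^2,\dots$. We will choose $(1-2^{-n})$-thin sets $K^n$ and numbers $0<\eta_n\leq2^{-n}$, starting with $K^0=\Delta\times\{0\}$ and $\eta_0=1$, such that for $n\geq1$ the compact sets
$$Y^n=\{(z,w)\in\overline D\times\C:\dist(w,K^n(z))\leq\eta_n\}$$
have the following properties:
\begin{enumerate}
\item[(a)] the polynomial hull of $Y^n$ lies in $Y^{n-1}$;
\item[(b)] $Y^n$ is inessential over $Q^n$;
\item[(c)] every component of every fiber $Y^n(z)$ has diameter at most $1/n$.
\end{enumerate}
Given $K^{n-1}$ and $\eta_{n-1}$, Proposition~\ref{step} yields a $2^{-n}$-thin set $L\subset\Delta\times\{|w|<\eta_{n-1}\}$ such that $K^n=K^{n-1}+L$ is inessential over $Q^n$. Each of the three properties then holds for all small $\eta_n$. For (a), the set $K^n_{\overline D}$ is polynomially convex by Lemma~\ref{hull}, and $Y^{n-1}$ is a neighborhood of it in $\overline D\times\C$. For (b), extend the map $\psi$ by $\psi(z,w)=z$ on $\partial Q^n\times\C$. Since a circle is an absolute neighborhood retract, $\psi$ extends further to a neighborhood of $K^n_{Q^n}$ in $Q^n\times\C$. For (c), if $\eta_n=e^{-t}$, then $Y^n(z)$ is covered by $O(t)$ closed discs of radius $2e^{-t}$, so its components have diameter $O(te^{-t})$.

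Put $Y=\bigcap Y^n$ and $X=Y_{\partial D}$. By (a), $Y$ is polynomially convex and projects onto $\overline D$. By Lemma~\ref{hull}, the hull of $Y^m_{\partial D}$ contains $K^n_{\overline D}$ for every $n\geq m$. Each point of $Y$ is within $\eta_n$ of $K^n_{\overline D}$, so this hull contains $Y$. Intersecting over $m$ gives $\wX=Y$.

To estimate the dimension, let $\ep>0$. By (c), the fibers of $Y$ are totally disconnected. Hence there is $\delta\in(0,1)$ such that every continuum in $Y$ whose projection to $\overline D$ has diameter at most $\delta$ has diameter less than $\ep$. (Otherwise a Hausdorff limit would give a nondegenerate continuum in a fiber.) Take a grid of squares with rational vertices and diameter less than $\delta/2$, and let $H$ be the union of the boundaries of those that meet $\overline D$. The maps given by (b) fit together to give a continuous map $\psi:Y\to H$ with $|\psi(z,w)-z|<\delta/2$.

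For $s\in H$, the components of the compact set $\psi^{-1}(s)$ have diameter less than $\ep$. So $\psi^{-1}(s)$ is covered by finitely many disjoint open subsets of $Y$ of diameter less than $\ep$. By compactness, the same sets cover $\psi^{-1}(U)$ for some neighborhood $U$ of $s$. Since $H$ is a finite graph, these neighborhoods have a finite open refinement in which no point belongs to more than two sets. Taking preimages and splitting each into its small disjoint pieces, we obtain an open cover of $Y$ of mesh less than $\ep$ in which no point belongs to more than two sets. Thus $\dim Y\leq1$. Equality follows from Theorem~\ref{arcs}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{converse}]
The algebra $C(\wX)$ has dense invertibles because $\dim\wX\leq1$. Suppose that $f\in P(X)$ is invertible and $\|f-z\|<1/2$. Then $|1/f|<2$ on $X$, and hence on $\wX$. But $|f|<1/2$ at the points of $\wX$ where $z=0$, a contradiction.
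\end{proof}

\begin{proof}[Proof of Theorem~\ref{arcs}]
Let $p\in\wX\setminus X$, let $d$ be the diameter of $\wX$, and let $r>0$. Suppose that $x\in\wX$ and $\dist(x,X)>r$. By Rossi's local maximum modulus principle \cite{Rossi}, $x$ lies in the polynomial hull, and hence in the convex hull, of $\{x'\in\wX:|x'-x|=r\}$. So $x$ is the barycenter of a finitely supported probability measure on that set. With these measures as transition probabilities, we obtain a martingale $Z_0=p,Z_1,Z_2,\dots$ in $\wX$. It takes steps of length exactly $r$ until the first time $T$ at which it is within $r$ of $X$, and it is constant afterwards. By orthogonality of the increments,
$$r^2\,\mathbb E\min(T,k)=\mathbb E|Z_k-p|^2\leq d^2.$$
Hence $r^2T\leq3d^2$ with probability at least $2/3$.

Burkholder's inequality gives $\mathbb E|Z_k-Z_l|^4\leq Cr^4(k-l)^2$. So the piecewise linear random path $\omega_r$ with $\omega_r(kr^2)=Z_k$ satisfies $\mathbb E|\omega_r(t)-\omega_r(s)|^4\leq C'|t-s|^2$, with $C'$ independent of $r$. By Kolmogorov's tightness criterion \cite[Chapter~XIII, \S1]{RY}, there is a compact subset of $C([0,3d^2],\C^N)$ that, for each $r=1/n$, contains $\omega_r$ with probability at least $2/3$. For each $n$, this compact set therefore contains a path that starts at $p$, stays within $1/n$ of $\wX$, and ends within $1/n$ of $X$. A subsequence converges to a path in $\wX$ from $p$ to $X$, and the image of that path contains the desired arc.
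\end{proof}

The lower bounds for dimension rest on two further lemmas. We write $H^k_c$ for compactly supported \v Cech cohomology with integer coefficients; see \cite{Bredon} for its standard properties. In particular, if $W$ is open in a compact space $Y$, then $H_c^k(W)=\check H^k(Y,Y\setminus W)$, and \v Cech cohomology takes inverse limits of compact pairs to direct limits.

\begin{lemma}\label{dimension}
Let $Z$ be a nonempty, locally compact, separable metrizable space. Suppose that $Z$ has a base, closed under finite intersections, each of whose members $W$ satisfies $H^k_c(W)=0$ for all $k<N$. Then $\dim Z\geq N$.
\end{lemma}

\begin{proof}
Suppose that $\dim Z<N$. Cohomology vanishes in degrees above the dimension, so $H^*_c(W)=0$ for every member $W$ of the base. By the Mayer--Vietoris sequence and induction, the same holds for finite unions of members of the base. By passage to direct limits, it holds for all open sets. For $x\in Z$, the exact sequence
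$$H^0_c(Z)\to H^0_c(\{x\})\to H^1_c(Z\setminus\{x\})$$
now gives $H_c^0(\{x\})=0$, which is false.
\end{proof}

\begin{lemma}\label{stein}
Let $h$ be a holomorphic function on a Stein manifold $M$ of complex dimension $N$. Then $H^k_c(\{\re h\geq0\})=0$ for all $k<N$.
\end{lemma}

\begin{proof}
Let $M'=\{\re h<0\}=\{|e^h|<1\}$. The $\mathcal O(M)$-hull of each compact subset of $M'$ lies in $M'$, so $M'$ is Stein and Runge in $M$. For such a pair, the theorem of Andreotti and Narasimhan \cite{AN} states that $H_i(M,M';\Z)=0$ for $i>N$. By Poincar\'e--Lefschetz duality, $H^k_c(M\setminus M')\cong H_{2N-k}(M,M';\Z)$.
\end{proof}

From now on, $B$ is the open unit ball of $\C^N$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Suppose that $P(X)$ has dense invertibles. By Baire's theorem, there is a dense set of $f\in P(X)$ such that $f-\lambda$ is invertible for all $\lambda\in\mathbb Q+i\mathbb Q$. For such $f$, the compact set $f(\wX)\subset\C$ has empty interior and so has dimension at most one. Approximate the coordinate functions by such functions $f_1,\dots,f_N$. This gives maps, with fibers of arbitrarily small diameter, from $\wX$ into compact spaces $\prod f_k(\wX)$ of dimension at most $N$. Hence $\dim\wX\leq N$.

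For the example, choose polynomials $p_1,p_2,\dots$, dense in $P(\overline B)$, with $p_j(0)\neq0$. Define entire functions by $h_0=1/2$ and
$$h_j=\frac{p_j}{p_j(0)}\exp\bigl(m_j(h_{j-1}-\tfrac12)\bigr)-\frac12,$$
where $m_j>0$ is so large that $\re h_j<0$ on $\overline B\cap\{\re h_{j-1}\leq0\}$. Then $h_j(0)=1/2$. The sets $Y_j=\overline B\cap\{\re h_j\geq0\}$ are polynomially convex, decrease with $j$, and contain $0$, and $p_j$ has no zero on $Y_j$. Since $N\geq2$, the level sets of $h_j$ have positive dimension at every point. The maximum principle on these level sets shows that $Y_j$ is the hull of $Y_j\cap\partial B$. Thus $Y=\bigcap Y_j$ is the hull of $X=Y\cap\partial B$. Each $p_j$ is invertible in $P(X)$, so $P(X)$ has dense invertibles.

If $W\subset B$ is open and convex, Lemma~\ref{stein} gives
$$H^k_c(Y\cap W)=\varinjlim H^k_c(Y_j\cap W)=0\qquad(k<N).$$
By Lemma~\ref{dimension}, the set $\wX\setminus X=Y\cap B$ has dimension at least $N$.
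\end{proof}

\begin{proof}[Proof of Theorem~\ref{neither}]
(i) Let $Y\subset\C^N=\R^{2N}$ be the hull just constructed. Let $\mathscr Q$ be the family of closed dyadic cubes of side at most $1$ that meet $Y$, and let $E$ be the union of $Y$ and the edges of these cubes. Then $E$ is compact, and $E\setminus Y$ is locally a finite graph. For $Q\in\mathscr Q$, let $E_Q$ be the closure of the union of the edges of the members of $\mathscr Q$ contained in $Q$. This set contains $Y\cap Q$, and it is connected because each dyadic cube shares a vertex with its parent. For each $k$, the space $E$ is the union of finitely many segments and the sets $E_Q$ with $Q$ of side $2^{-k}$. So $E$ is a finite union of continua of arbitrarily small diameter, and hence is locally connected.

Let $A=\{f\in C(E):f|_Y\in P(Y)\}$. If a character of $A$ does not annihilate the ideal $C_0(E\setminus Y)$, it is evaluation at a point of $E\setminus Y$. Otherwise it factors through $P(Y)$. Thus $\ma=E$, and $\dim E\geq N$. By Tietze's theorem, each $f\in A$ can be approximated by a member of $A$ with no zero on $Y$. The zeros of this function lie in the relative interior of a finite graph in $E\setminus Y$, and a small perturbation supported there removes them. Hence $A$ has dense invertibles.

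(ii) Take a sequence $q_1,q_2,\dots$ in which every polynomial over $\mathbb Q+i\mathbb Q$ in the variables $z=(z_1,\dots,z_N),w_1,w_2,\dots$ occurs infinitely often, and in which $q_j$ involves only $z,w_1,\dots,w_{j-1}$. We will choose numbers $c_j,\delta_j>0$ and $|\ep_j|\leq1/j$. Put $p_j=c_j(q_j+\ep_j)$ and $\Pi=\{w\in\C:\re w<0\}$. Using the principal square root, define
\begin{align*}
M_j&=\{(z,w_1,\dots,w_j)\in\C^N\times\Pi^j:e^{w_i}=p_i\text{ for }i\leq j\},\\
h_j&=1-\sum_{i\leq j}\delta_i\sqrt{-w_i},\\
Y_j&=M_j\cap\{|z|\leq1,\ \re h_j\geq0\}.
\end{align*}
The set $M_j$ is a closed complex submanifold of dimension $N$ of a convex domain.

We arrange inductively that $Y_j$ is compact and polynomially convex and contains a point $x_j$ with $\re h_j(x_j)>0$. Start with $Y_0=\overline B$ and $x_0=0$. At stage $j$, choose $\ep_j$ and $c_j$ so that $p_j(x_{j-1})\neq0$ and $|p_j|\leq1/e$ on $Y_{j-1}$. Put $x_j=(x_{j-1},\log p_j(x_{j-1}))$, with any value of the logarithm, and take $\delta_j$ so small that $\re h_j(x_j)>0$. Since $\re\sqrt{-w}\geq\sqrt{|w|/2}$ on $\Pi$, there is $r_j$ such that
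$$Y_j\subset Y_{j-1}\times\{\re w\leq-1,\ |w|\leq r_j\}.$$
Within this compact polynomially convex product, $Y_j$ is defined by $e^{w_j}-p_j=0$ and $|e^{-h_j}|\leq1$. Both functions are uniform limits of polynomials on the product, so $Y_j$ is compact and polynomially convex.

Let $Y$ now be the inverse limit of the $Y_j$, and let $A'$ be the uniform closure on $Y$ of the polynomials in $z,w_1,w_2,\dots$. The points $x_j$ determine a point of $Y$ with $z=0$. By polynomial convexity, the values of a character of $A'$ on $z,w_1,\dots,w_j$ form a point of $Y_j$. Hence $\mathfrak M_{A'}=Y$. Since $q_j+\ep_j=\exp(w_j-\log c_j)$ on $Y$, the exponentials are dense in $A'$. They form a relatively closed subgroup of the invertible group, so every invertible element is an exponential. By the Arens--Royden theorem (see \cite{Gamelin}), $\check H^1(Y,\Z)=0$.

Let $p$ be a polynomial and let $x\in Y$. For all large $j$, the maximum principle on the level sets of $h_j$ in $M_j$ shows that the compact set $Y_j\cap\{|z|=1,\ |p|\geq|p(x)|\}$ is nonempty. The inverse limit of these sets is then nonempty as well. Thus the Shilov boundary lies in $Y\cap\{|z|=1\}$ and is proper.

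Finally, consider the preimages in $Y$ of the open convex sets $W\subset B\times\C^i$, $i\geq0$. They form a base for $Y\cap\{|z|<1\}$ that is closed under finite intersections. For $j\geq i$, the manifold $M_j\cap(W\times\C^{j-i})$ is Stein, so Lemma~\ref{stein} gives $H^k_c(Y_j\cap(W\times\C^{j-i}))=0$ for $k<N$. Passing to the limit in $j$ and applying Lemma~\ref{dimension}, we conclude that $\dim Y\geq N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maps}]
In the proof of \cite[Theorem~1.2]{Izzo}, Brian Cole's square root extensions are used to construct compact spaces $X_0=\ma$ and
$$X_{m+1}=\{(x,(y_f))\in X_m\times\C^{\sF_m}:y_f^2=f(x)\text{ for all }f\in\sF_m\},$$
where $\sF_m$ is a family of zero-free continuous functions on $X_m$. It is shown there that every compact, locally connected subspace of the inverse limit $X_\omega$ has dimension at most one.

Every zero-free continuous function on $E$ has a continuous square root, so every continuous map $E\to X_m$ lifts to $X_{m+1}$. Hence the given map lifts to $X_\omega$. The image of the lift is a Hausdorff quotient of $E$, so it is compact and locally connected, and therefore has dimension at most one. When $E=S^k$ with $k\geq2$, this image is also metrizable. The last assertion thus follows from the theorem of Curtis and Fort \cite{CF} that the higher homotopy groups of a one-dimensional separable metric space vanish.
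\end{proof}

\end{document}
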